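# *A priori* and *a posteriori* error analysis of HDG and finite element methods for free-boundary plasma equilibria with an X-point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove convergence of hybridizable discontinuous Galerkin (HDG) and Lagrange finite element methods for the free-boundary Grad–Shafranov problem in the diverted configuration, where the unknown plasma boundary has a corner at a saddle point of the solution. The current density may jump at the plasma edge and need not be small. The meshes are shape-regular and are not fitted to the plasma. Near every nonsingular equilibrium with one X-point we obtain discrete solutions, quasi-optimal error bounds, mesh-independent convergence of a Newton-type iteration, and a reliable and efficient error estimator. The central result is that the plasma current is a Fréchet differentiable function of the flux, with compact derivative. At the X-point this question is scale-critical. Differentiability holds because an edge current strengthens the saddle by a logarithmic factor.

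## 1 Introduction

This paper concerns the numerical approximation of the free-boundary problem
$$
-\nabla\cdot(\kappa\nabla u)=f+\mathcal F(u)\ \text{ in }\Omega,\qquad u=g+\mathcal G\mathcal F(u)\ \text{ on }\Gamma:=\partial\Omega . \tag{1.1}
$$
Here $\Omega\subset\mathbb R^2$ is a Lipschitz polygon, and the vacuum vessel $D\Subset\Omega$ is a Lipschitz domain. The coil current $f\in L^\infty(\Omega)$ vanishes in $D$. The functions $\kappa>0$ and $g$ are smooth on $\overline\Omega$, and $\mathcal GJ:=\int G(\cdot,y)J(y)\,dy$ with $G$ smooth on $\overline\Omega\times\overline\Omega$.

The plasma current $\mathcal F(u)$ flows only inside the last closed level curve of $u$. To define it, fix a point $x_0\in D$ in the core of the device. For $w\in C(\overline D)$ put
$$
\mathcal Rw(x):=\sup_\gamma\min_\gamma w,\qquad b(w):=\sup_{\partial D}\mathcal Rw,\qquad \mathcal P(w):=\{\mathcal Rw>b(w)\},
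$$
where $\gamma$ runs over the paths from $x_0$ to $x$ in $\overline D$. Thus $\mathcal P(w)$ is the largest component of a superlevel set that contains $x_0$ and avoids the wall, and $b(w)$ is the value of $w$ on its boundary. With $d(w):=\sup_{\mathcal P(w)}w-b(w)$, we set
$$
\mathcal F(w)(x):=j\big(x,\,w(x)-b(w),\,d(w)\big)\,\chi_{\mathcal P(w)}(x). \tag{1.2}
$$
The profile $j=j(x,s,d)$ is a given $C^1$ function on $\overline D\times\mathbb R\times(0,\infty)$.

For $\kappa=1/x_1$, problem (1.1) is the Grad–Shafranov equation for the poloidal flux in a tokamak [5]. The choice $G=0$ models a conducting shell. If $G$ agrees on $\Gamma\times D$ with the Green function of the half-plane and $g$ is the flux of the coils, one obtains the problem in free space. In a *diverted* plasma, $\partial\mathcal P(u)$ passes through a saddle point of $u$, called the X-point. This is the usual operating configuration of present machines.

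Sánchez, Sánchez-Vizuet and Solano [19] analyzed an unfitted HDG method for the case in which the plasma boundary is given and the source has a small Lipschitz constant. For unknown boundaries, finite element error analysis goes back to the 1980s [14, 18] and was continued in [4, 7, 9]. Those works treat model problems whose source is a continuous pointwise function of the solution, such as $\lambda u^+$. A method for the nonlocal Grad–Mercier model appeared recently [2].

Diverted equilibria are computed routinely by Newton-type finite element codes [12, 21], whose Jacobians come from shape calculus. They include equilibria whose current does not vanish at the edge, such as the Taylor states of [21]. In this setting convergence rates are assumed, and error estimators are borrowed from linear theory [10]. We know of no convergence proof for any discretization of the diverted problem, even for profiles that vanish at the edge. Such a proof is the main contribution of this work.

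There are three obstacles. The level $b(w)$ is a minimax value, while discrete functions are only piecewise smooth and may have spurious critical points. The set $\mathcal P(w)$ is selected by connectivity, so $\mathcal F$ can be discontinuous. Finally, the formal derivative of $\mathcal F$ contains a line integral with weight $1/|\nabla u|$, which is not integrable at the X-point.

For a nonsingular equilibrium with one X-point we prove the following.

- $\mathcal F$ is Fréchet differentiable at $u$, and its derivative is compact (Theorem 1).
- HDG and Lagrange discretizations have solutions near $u$, and these are quasi-optimal on all sufficiently fine shape-regular meshes (Theorems 2 and 3). Explicit rates follow. For linear elements they are $h$ for the magnetic field and almost $h^2$ for the flux and the plasma region (Corollary 1).
- A Newton-type iteration reaches this accuracy at a mesh-independent rate (Theorem 4).
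- A residual estimator is reliable and efficient (Theorem 5).

The theory is local, as is natural for a problem that can have several solutions [17]. Configurations with two X-points on the plasma boundary are not covered, and all integrals are assumed to be computed exactly.

## 2 The discrete scheme

### 2.1 Basic notation

**Meshes.** Let $\{\mathcal T_h\}$ be a shape-regular family of conforming triangulations of $\Omega$. We write $h_T$ and $h_e$ for the diameters of an element and an edge, $\mathsf h$ for the function equal to $h_T$ on $T$, and $h:=\max h_T$. The jump of the normal component of $\boldsymbol v$ is $[\![\boldsymbol v]\!]$.

**Spaces and norms.** The spaces $W_h$, $\boldsymbol V_h:=W_h^2$ and $M_h$ consist of discontinuous polynomials of degree at most $k$, on the elements for the first two and on the edges for the third. The space $W_h^c$ consists of continuous piecewise polynomials of degree at most $k+1$. We denote by $P_n$ the elementwise $L^2$ projection onto degree $n$, by $P_M$ the projection onto $M_h$, and by $\nabla_h$ the elementwise gradient.

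The norms of $L^p(\Omega)$, $W^{1,p}(\Omega)$ and $C^\alpha(\overline D)$ are $\|\cdot\|_p$, $\|\cdot\|_{1,p}$ and $\|\cdot\|_{C^\alpha}$. We fix $p\in(2,p_0]$, with $p_0$ from Lemma 1 below, and put
$$
\alpha:=1-2/p,\qquad p':=p/(p-1)<2,\qquad Y:=W^{1,p'}(\Omega)^* .
$$
Then $\|v\|_{C^\alpha}\lesssim\|v\|_{1,p}$. Constants hidden in $\lesssim$ and $\simeq$ may depend on the data, the equilibrium, $p$, $k$ and the shape regularity, but not otherwise on the mesh.

### 2.2 The HDG and Lagrange methods

Consider first the linear problem with bounded source $F$ and smooth boundary datum $\varphi$:
$$
\boldsymbol Q+\kappa\nabla U=0,\quad \nabla\cdot\boldsymbol Q=F\ \text{ in }\Omega,\qquad U=\varphi\ \text{ on }\Gamma. \tag{2.1}
$$

**The HDG method** ($k\ge1$). Find $(\boldsymbol q_h,u_h,\widehat u_h)\in\boldsymbol V_h\times W_h\times M_h$, with $\widehat u_h=P_M\varphi$ on $\Gamma$, such that
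$$
\begin{aligned}
(\kappa^{-1}\boldsymbol q_h,\boldsymbol v)_{\mathcal T_h}-(u_h,\nabla\cdot\boldsymbol v)_{\mathcal T_h}+\langle\widehat u_h,\boldsymbol v\cdot\boldsymbol n\rangle_{\partial\mathcal T_h}&=0,\\
-(\boldsymbol q_h,\nabla w)_{\mathcal T_h}+\langle\widehat{\boldsymbol q}_h\cdot\boldsymbol n,w\rangle_{\partial\mathcal T_h}&=(F,w)_{\mathcal T_h},\\
\langle\widehat{\boldsymbol q}_h\cdot\boldsymbol n,\mu\rangle_{\partial\mathcal T_h\setminus\Gamma}&=0
\end{aligned} \tag{2.2}
$$
for all $(\boldsymbol v,w,\mu)\in\boldsymbol V_h\times W_h\times M_h$. Here $\widehat{\boldsymbol q}_h\cdot\boldsymbol n:=\boldsymbol q_h\cdot\boldsymbol n+\tau(u_h-\widehat u_h)$, where $\tau$ is constant on each $\partial T$ and $0<\tau\le\overline\tau$ for a fixed $\overline\tau$.

**Local post-processing.** Let $u_h^*$ have degree $k+1$ on each $T$, the same mean as $u_h$, and satisfy
$$
(\nabla u_h^*,\nabla w)_T=-(\kappa^{-1}\boldsymbol q_h,\nabla w)_T\qquad\forall w\in\mathbb P_{k+1}(T).
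$$
Define $\widetilde u_h\in W_h^c$ by averaging $u_h^*$ at the interior Lagrange nodes and using the values of $\varphi$ at the boundary nodes.

**The Lagrange method** ($k\ge0$). Here $\widetilde u_h\in W_h^c$ is the usual Galerkin solution with interpolated boundary data, and $\boldsymbol q_h:=-P_k(\kappa\nabla\widetilde u_h)$.

Both methods produce a pair $(\boldsymbol q_h,\widetilde u_h)$, and we treat them together. Put $|F|_h:=\|\mathsf h\,P_0|F|\|_p\le\|\mathsf hF\|_p$, and define the best approximation error
$$
\mathcal E_h(U,F):=\|\nabla_h(U-P_{k+1}U)\|_p+\|\mathsf h\nabla_h(U-P_kU)\|_p+\|\boldsymbol Q-P_k\boldsymbol Q\|_p+\min_{F_h\in W_h}|F-F_h|_h .
$$
The following lemma is proved in Appendix A.

**Lemma 1.** *There is $p_0>2$, independent of the mesh, such that for $2<p\le p_0$ we have $\|U\|_{1,p}\lesssim\|F\|_{W^{-1,p}}+\|\varphi\|_{1,p}$, and both methods satisfy*
$$
\|U-\widetilde u_h\|_{1,p}+\|\boldsymbol Q-\boldsymbol q_h\|_p\lesssim\mathcal E_h(U,F).
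$$

### 2.3 The nonlinear scheme

Let $\mathcal SJ$ and $\mathcal S_hJ$ be the functions $U$ and $\widetilde u_h$ for the data $(F,\varphi)=(J,\mathcal GJ)$. By Lemma 1, $\mathcal S:Y\to W^{1,p}(\Omega)$ is bounded. Let $u_h^{\rm vac}$ be the function $\widetilde u_h$ for the data $(f,g)$.

A small island of $\{w>b(w)\}$ can join $\mathcal P(w)$ under an arbitrarily small perturbation. To guarantee that the discrete equations are solvable, we allow a tolerance $\sigma\ge0$:
$$
\theta_0(w):=\chi_{\mathcal P(w)},\qquad\theta_\sigma(w):=\min\{1,(\mathcal Rw-b(w))^+/\sigma\}\quad(\sigma>0).
$$
Let $\mathcal F_\sigma$ be given by (1.2) with $\theta_\sigma(w)$ in place of $\chi_{\mathcal P(w)}$. The scheme is
$$
\widetilde u_h=\mathcal J_h(\widetilde u_h),\qquad \mathcal J_h(w):=u_h^{\rm vac}+\mathcal S_h\mathcal F_\sigma(w). \tag{2.3}
$$
For HDG, the source is thus evaluated at a post-processed solution, as in [8]. No constant below depends on $\sigma$, and $\sigma>0$ is needed only for the existence statement.

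## 3 Well-posedness

Fix a solution $u\in W^{1,p}(\Omega)$ of (1.1). Its source is bounded, so $u\in W^{2,r}_{\rm loc}(\Omega)$ for all $r<\infty$. Write $\boldsymbol q:=-\kappa\nabla u$, $\mathcal P:=\mathcal P(u)$ and $\Sigma:=\partial\mathcal P$. We call $j_\Sigma(x):=j(x,0,d(u))$ the edge current.

**Assumptions.**

- **(A1)** $\Sigma$ is a Jordan curve in $D$, and $u$ attains its maximum over $\overline{\mathcal P}$ at a single point $x_a$.
- **(A2)** $\nabla u$ vanishes at exactly one point $x_\times$ of $\{x\in\overline D:u(x)=b(u)\}$. This point lies on $\Sigma$, $\nabla u(x)$ is not $o(|x-x_\times|)$, and $j_\Sigma(x_\times)\ge0$.
- **(A3)** The linearized problem $v=\mathcal S\mathcal Kv$ has only the trivial solution in $W^{1,p}(\Omega)$.

In (A3), $\mathcal K$ is the derivative suggested by shape calculus [12, 21]:
$$
\langle\mathcal Kv,\phi\rangle:=\int_{\mathcal P}\Big(\partial_sj\,\big(v-v(x_\times)\big)+\partial_dj\,\big(v(x_a)-v(x_\times)\big)\Big)\phi+\int_\Sigma j_\Sigma\,\frac{v-v(x_\times)}{|\nabla u|}\,\phi . \tag{3.1}
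$$
The derivatives of $j$ are evaluated at $(x,u-b(u),d(u))$. The function $\phi\in C^1(\overline\Omega)$ vanishes near $x_\times$, and we call such functions *test functions*. They are dense in $W^{1,p'}(\Omega)$ because $p'<2$. Theorem 1 shows that $\mathcal Kv$ extends to an element of $Y$.

Assumptions (A1) and (A2) describe an ordinary single-null plasma. It has one magnetic axis and one first-order null of the field, and the current is not reversed at that null. Assumption (A3) is the usual nonsingularity condition [6], which excludes folds and bifurcation points. Appendix C constructs equilibria that satisfy all three and have positive edge current.

From now on we move $x_\times$ to the origin and subtract a constant so that $b(u)=0$. Set
$$
j_0:=j_\Sigma(0)/\kappa(0),\qquad \ell(r):=1+j_0\log(R/r),\qquad R:=20\operatorname{diam}\Omega .
$$
The function $r\ell(r)$ is increasing for $r\le4\operatorname{diam}\Omega$. The next lemma is proved in Appendix B.

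**Lemma 2.** *Assume (A1) and (A2). There is $c_\times>0$, equal to $1/(2\pi)$ if $j_0>0$, such that after a rotation*
$$
\nabla u(x)=c_\times\ell(|x|)\big((x_1,-x_2)+o(|x|)\big),\qquad u(x)=\tfrac12c_\times\ell(|x|)\big(x_1^2-x_2^2+o(|x|^2)\big).
$$
*For small $r_0$, the set $\{u>0\}\cap B_{r_0}$ has two components, and $\mathcal P\cap B_{r_0}$ is the one in $\{x_1>0\}$.*

A scaling argument shows why the logarithm matters. A perturbation of size $\delta$ in $C^\alpha$ can change the topology of the level sets in a disc of radius $\rho$, where $\rho^2\ell(\rho)\simeq\delta\rho^\alpha$. The edge current in this disc has $Y$-norm of order $j_0\rho^{2-\alpha}\simeq j_0\delta/\ell(\rho)$. At a smooth saddle, this nonlinear effect would be as large as the linear term.

We record the gain in the weight
$$
\omega(x):=\frac{(j_0+|x|)\,|x|^{\alpha-1}}{\ell(|x|)},\qquad \mathcal N(\phi):=\int_\Omega\omega\Big(|\nabla\phi|+\frac{|\phi|}{|x|}\Big).
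$$
Since $(1-\alpha)p=2$, the function $|x|^{\alpha-1}$ just fails to lie in $L^p$, but $\omega\in L^p(\Omega)$ for every $j_0\ge0$. Hardy's inequality, valid since $p'<2$, gives $\mathcal N(\phi)\lesssim\|\phi\|_{1,p'}$. Define
$$
\mathcal M:=\Big\{J\in L^\infty(D):\ \int_D|J||\phi|\le\mathcal N(\phi)\quad\forall\phi\in W^{1,p'}(\Omega)\Big\}.
$$
As $|x|\lesssim\omega$, every bounded subset of $L^\infty(D)$ lies in a multiple of $\mathcal M$.

We now state the two key results and deduce well-posedness from them. Their proofs come afterwards.

**Lemma 3.** *The set $\mathcal M$ is precompact in $Y$, and $\epsilon_h:=\sup_{J\in\mathcal M}\mathcal E_h(\mathcal SJ,J)\to0$ as $h\to0$.*

**Theorem 1.** *Assume (A1) and (A2). Then $\mathcal K:C^\alpha(\overline D)\to Y$ is compact. If $\|w-u\|_{C^\alpha}+\sigma^{1/2}\le\delta$ and $\delta$ is small, then*
$$
\mathcal F_\sigma(w)-\mathcal F(u)\in C\delta\,\mathcal M,\qquad|\mathcal P(w)\,\triangle\,\mathcal P|\le C\delta. \tag{3.2}
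$$
*Moreover, uniformly in such $w$ and $\sigma$,*
$$
\|\mathcal F_\sigma(w)-\mathcal F(u)-\mathcal K(w-u)\|_Y=o(\delta)\qquad(\delta\to0). \tag{3.3}
$$

Let $\mathcal A:=\mathcal S\mathcal K$. Let $u^h:=u_h^{\rm vac}+\mathcal S_h\mathcal F(u)$ be the solution of the *linear* discrete problem with the exact current. By Lemma 1, $u^h\to u$ in $W^{1,p}(\Omega)$.

**Theorem 2.** *Assume (A1)–(A3). There are $\delta_1,h_1,\sigma_1>0$ such that for $h\le h_1$ and $0<\sigma\le\sigma_1$, the scheme (2.3) has a solution with $\|\widetilde u_h-u\|_{C^\alpha}\le\delta_1$. For $h\le h_1$ and $0\le\sigma\le\sigma_1$, every solution in this ball satisfies*
$$
\|\widetilde u_h-u\|_{C^\alpha}\lesssim\Lambda:=\|u^h-u\|_{C^\alpha}+\sigma^{1/2}, \tag{3.4}
$$
$$
\|\widetilde u_h-u-(I-\mathcal A)^{-1}(u^h-u)\|_{1,p}=o(\Lambda)\qquad(h,\sigma\to0). \tag{3.5}
$$

We do not claim exact uniqueness. By (3.5), any two solutions in the ball differ by $o(\Lambda)$.

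*Proof.* The operator $\mathcal A:C^\alpha(\overline D)\to W^{1,p}(\Omega)$ is compact. By (A3) and the Fredholm alternative, $I-\mathcal A$ is invertible on both spaces. Write
$$
\mathcal J_h(w)-u=(u^h-u)+\mathcal A(w-u)+r_h(w). \tag{3.6}
$$
With $J:=\mathcal F_\sigma(w)-\mathcal F(u)$, the remainder is $r_h(w)=(\mathcal S_h-\mathcal S)J+\mathcal S(J-\mathcal K(w-u))$. Theorem 1 and Lemmas 1 and 3 give
$$
\|r_h(w)\|_{1,p}\le C\epsilon_h\delta+o(\delta),\qquad\delta=\|w-u\|_{C^\alpha}+\sigma^{1/2}. \tag{3.7}
$$
The scheme says that $e=\widetilde u_h-u$ is a fixed point of
$$
e\mapsto(I-\mathcal A)^{-1}\big(u^h-u+r_h(u+e)\big).
$$
Choose $\delta_1$, and then $h_1$ and $\sigma_1$, so that $r_h$ contributes at most $\delta/4$ to the $C^\alpha$ norm of the image, and $u^h-u$ at most $\delta_1/2$. If also $\sigma_1^{1/2}\le\delta_1$, the map sends the ball of radius $\delta_1$ into itself. Every fixed point satisfies (3.4), and then (3.7) gives (3.5).

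The map is compact, because $\mathcal A$ is compact and $\mathcal J_h$ takes values in a finite-dimensional space. The quantities $\mathcal Rw$ and $b(w)$ are Lipschitz functions of $w$ in the maximum norm, and so is $d(w)$ by (3.10) below. Hence the map is continuous for $\sigma>0$, and Schauder's theorem applies. ∎

**Proof of Lemma 3.** We use a truncation argument of the kind behind Murat's lemma [16]. Let $J_n\in\mathcal M$, and let $\phi_n$ be bounded in $W^{1,p'}$ and tend to zero in $L^1$. For $\epsilon>0$,
$$
\int|J_n||\phi_n|\le\epsilon\,\mathcal N(1)+\mathcal N\big((|\phi_n|-\epsilon)^+\big)\lesssim\epsilon+\|\omega\|_{L^p(\{|\phi_n|>\epsilon\})}.
$$
The measure of the last set tends to zero, so
$$
\int|J_n||\phi_n|\to0. \tag{3.8}
$$

Every sequence in $\mathcal M$ has a subsequence that converges weakly in $Y$. If it were not Cauchy, there would be differences $J_n'\in2\mathcal M$ with $J_n'\rightharpoonup0$, and functions $\phi_n\rightharpoonup\phi$ in $W^{1,p'}$, such that $\int J_n'\phi_n\ge c>0$. This contradicts (3.8) applied to $\phi_n-\phi$. Hence $\mathcal M$ is precompact.

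The first three terms of $\mathcal E_h(U,F)$ are seminorms of $U$. They are bounded by $C\|U\|_{1,p}$ and tend to zero for each $U$. They therefore tend to zero uniformly on the precompact set $\mathcal S\mathcal M$.

For the last term, write $|J|_h=\int|J|\,\mathsf h\psi$ with $\psi\ge0$ piecewise constant and $\|\psi\|_{p'}=1$. Let $\Phi$ be the continuous piecewise linear function whose value at a vertex is the largest adjacent value of $\mathsf h\psi$. Then $\mathsf h\psi\le\Phi$, $\|\Phi\|_{1,p'}\lesssim1$ and $\|\Phi\|_{1}\lesssim h$. By (3.8), $|J|_h\to0$ uniformly on $\mathcal M$. ∎

The proof of Theorem 1 needs two more lemmas. The first describes the level sets of $u$.

**Lemma 4.** *Assume (A1) and (A2). There is $c\in(0,1]$ such that the following hold.*

*(a) For $0<r\le\operatorname{diam}\Omega$, $t>0$ and $\phi\in W^{1,1}(\Omega)$,*
$$
\int_{D\cap\{r\le|x|<2r,\ |u|\le t\}}|\phi|\ \lesssim\ \frac{t}{r\ell(r)}\int_{\Omega\cap\{r/2<|x|<4r\}}\Big(|\nabla\phi|+\frac{|\phi|}{|x|}\Big).
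$$

*(b) Every $x\in\overline D$ with $u(x)>0$ is joined, to $x_0$ if $x\in\mathcal P$ and to $\partial D$ otherwise, by a path in $\overline D$ on which $u(y)\ge c\,u(x)\max\{1,|y|/|x|\}$.*

*(c) There is a path from $x_0$ to $\partial D$ on which $u(y)\ge c|y|^2\ell(|y|)$. There is also an open set $\mathcal O$, with $\overline{\mathcal P}\setminus\{0\}\subset\mathcal O\Subset D$, on whose boundary $u(y)\le-c|y|^2\ell(|y|)$.*

*Proof.* (a) There is $c'>0$ with the following property. Each $x\in\overline D$ with $r\le|x|<2r$ and $|u(x)|\le c'r^2\ell(r)$ is the center of a square of side $c'r$, contained in the larger annulus, on which
$$
\partial_\nu u\ge c'r\ell(r) \tag{3.9}
$$
for the direction $\nu$ of one of its sides. For small $r$ this follows from Lemma 2. For the remaining $r$ it follows from (A2) and compactness. A bounded number of these squares covers all such points.

Each segment of direction $\nu$ across a square meets $\{|u|\le t\}$ in a set of length at most $2t/(c'r\ell(r))$. On that segment, $\sup|\phi|\lesssim\int(|\partial_\nu\phi|+|\phi|/r)$. Integrating over the segments proves (a) for $t\le c'r^2\ell(r)$. For larger $t$ it is trivial.

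(b) Every component of $\{u>0\}\cap\overline D$ other than $\mathcal P$ meets $\partial D$. Otherwise $u$ would solve the homogeneous equation in it and vanish on its boundary.

Let $|x|<r_0$, with $r_0$ small. Follow the circle $|y|=|x|$ to the nearest point of the $x_1$-axis. By Lemma 2, $u\ge u(x)/2$ on this arc. Then follow the axis out to radius $r_0$. There
$$
u(y)\gtrsim|y|^2\ell(|y|)\ge|y||x|\ell(|x|)\gtrsim u(x)|y|/|x|.
$$
Finish along one of two fixed paths in $\{u>0\}$.

Let $|x|\ge r_0$. If $u(x)$ is small, first follow the direction $\nu$ of (3.9). This segment either meets $\partial D$ or ends where $u\ge c_1$, for a fixed $c_1>0$. Now consider the sets of points joined to $\{x_0\}\cup\partial D$ within $\{u>t\}$. They are relatively open, increase as $t\downarrow0$, and cover the compact set $\{u\ge c_1\}$. So one of them contains it.

(c) For the path, cross the origin along the $x_1$-axis and use the two fixed paths above. For the open set, cover $\Sigma\setminus B_{r_0/2}$ by finitely many small discs, in whose closures $\{u\ge0\}\subset\overline{\mathcal P}$. This is possible because $\nabla u\ne0$ there. Let $\mathcal O$ be the union of these discs, $\mathcal P$ and $B_{r_0}\cap\{x_1>0\}$. Then $u<0$ on $\partial\mathcal O\setminus\{0\}$. Near the origin, $\partial\mathcal O$ lies on the $x_2$-axis, and Lemma 2 gives the bound. ∎

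The second lemma confines every change of the plasma region to a thin layer. It uses no information about the critical points of $w$.

**Lemma 5.** *Let $\|w-u\|_{C^\alpha}+\sigma^{1/2}\le\delta$ with $\delta$ small, and define $\rho$ by $c\rho^{2-\alpha}\ell(\rho)=\delta$. Then $|b(w)-w(0)|\le\delta\rho^\alpha$, and $\theta_\sigma(w)=\chi_{\mathcal P}$ outside*
$$
\mathcal U_\delta:=\big\{x\in\overline D:\ |u(x)|\le4c^{-1}\delta\max\{|x|,\rho\}^\alpha\big\}.
$$

*Proof.* Adding a constant to $w$, we may assume $w(0)=0$. Then $|w(y)-u(y)|\le\delta|y|^\alpha$. This is at most $c|y|^2\ell(|y|)$ if $|y|\ge\rho$, and at most $\delta\rho^\alpha$ otherwise. Hence $w\ge-\delta\rho^\alpha$ on the path of Lemma 4(c), and $w\le\delta\rho^\alpha$ on $\partial\mathcal O$. Every path from $x_0$ to $\partial D$ meets $\partial\mathcal O$, so $|b(w)|\le\delta\rho^\alpha$.

Let $x\notin\mathcal U_\delta$. If $u(x)<0$, then $\mathcal Rw(x)\le w(x)<b(w)$, so $\theta_\sigma(w)(x)=0$.

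If $u(x)>0$, then $u(y)\ge4\delta\max\{|y|,\rho\}^\alpha$ on the path of Lemma 4(b). For small $\delta$ it follows that, on this path,
$$
w-b(w)\ge2\delta\rho^\alpha>\delta^2\ge\sigma .
$$
If $x\in\mathcal P$, the path ends at $x_0$, and so $\theta_\sigma(w)(x)=1$. If $x\notin\mathcal P$, it ends on $\partial D$. In that case $\mathcal Rw(x)>b(w)$ would give a path from $x_0$ to $\partial D$ with minimum above $b(w)$, which is impossible. ∎

**Proof of Theorem 1.** By Lemma 5 with $\sigma=0$, the sets $\mathcal P(w)$ and $\mathcal P$ differ only inside $\mathcal U_\delta$, where $w=O(\delta)$. Hence
$$
d(w)=\max_{\overline{\mathcal P}}w-b(w). \tag{3.10}
$$
We split $\mathcal F_\sigma(w)-\mathcal F(u)=\mathbb T_1+\mathbb T_2$, where
$$
\mathbb T_1:=\theta_\sigma(w)\big(j(\cdot,w-b(w),d(w))-j(\cdot,u,d(u))\big),\qquad \mathbb T_2:=\big(\theta_\sigma(w)-\chi_{\mathcal P}\big)\,j(\cdot,u,d(u)).
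$$

*Proof of (3.2).* We have $|\mathbb T_1|\lesssim\delta$ and $|\mathbb T_2|\lesssim(j_0+|x|)\chi_{\mathcal U_\delta}$. On the annuli with $r=2^i\rho$, $i\ge0$, apply Lemma 4(a) with $t\simeq\delta r^\alpha$. On $B_\rho$, use $|x|\lesssim\delta|x|^{\alpha-1}/\ell(|x|)$. Summing gives
$$
\int_{\mathcal U_\delta}(j_0+|x|)|\phi|\lesssim\delta\,\mathcal N(\phi).
$$
The same sum with $\phi=1$, and without the factor $j_0+|x|$, gives $|\mathcal U_\delta|\lesssim\delta\int_\Omega|x|^{\alpha-2}\lesssim\delta$.

*Difference quotients.* Let $w_n=u+\delta_nv_n$, with $\delta_n\to0$, $\|v_n\|_{C^\alpha}\le1$, $\sigma_n\le\delta_n^2$, and $v_n\to v$ uniformly. We claim that for every test function $\phi$,
$$
\delta_n^{-1}\int\big(\mathcal F_{\sigma_n}(w_n)-\mathcal F(u)\big)\phi\ \longrightarrow\ \langle\mathcal Kv,\phi\rangle. \tag{3.11}
$$

*Limit of $\mathbb T_1$.* Lemma 5 gives $b(w_n)/\delta_n\to v(0)$. The maximum points of $w_n$ in $\overline{\mathcal P}$ converge to $x_a$, so (3.10) gives $(d(w_n)-d(u))/\delta_n\to v(x_a)-v(0)$. Also $\theta_n:=\theta_{\sigma_n}(w_n)\to\chi_{\mathcal P}$ in measure. By dominated convergence, $\mathbb T_1$ yields the area integral in (3.1).

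*Limit of $\mathbb T_2$.* On the support of $\phi$, the level set $\{u=0\}$ is a regular $C^1$ curve. Using a partition of unity, we work in local coordinates $(\xi,u)$, where $\xi$ is a point of this curve. Put $u=\delta_nt$. By Lemma 5, only a bounded range of $t$ contributes.

Fix $(\xi,t)$ and let $x_n\to\xi$ be the corresponding points, which we may assume to lie in $\overline D$. Then
$$
\big(w_n(x_n)-b(w_n)\big)/\delta_n\to t+v(\xi)-v(0).
$$
If this limit is negative, then $\theta_n(x_n)=0$ for large $n$.

Suppose that it equals $3\epsilon>0$. Move from $x_n$ in the direction $\nu$ of $\nabla u(\xi)$ for a small length independent of $n$, stopping if $\partial D$ is reached. On this segment,
$$
w_n(x_n+s\nu)-w_n(x_n)\ge\tfrac12|\nabla u(\xi)|\,s-\delta_ns^\alpha\ge-C\delta_n^{1/(1-\alpha)}=-o(\delta_n).
$$
So $w_n-b(w_n)\ge\epsilon\delta_n>\sigma_n$ on it for large $n$. By the definition of $\mathcal R$, the function $\theta_n$ takes the same value at both ends. The far end lies either on $\partial D$, where $\theta_n=0$, or outside $\mathcal U_{\delta_n}$. It belongs to $\mathcal P$ exactly when $\xi\in\Sigma$.

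Consequently, for almost every $(\xi,t)$, the value $\theta_n(x_n)$ tends to $\chi_{\{t>v(0)-v(\xi)\}}$ if $\xi\in\Sigma$, and to $0$ otherwise. The area element divided by $\delta_n$ tends to $d\xi\,dt/|\nabla u(\xi)|$, and
$$
\int\big(\chi_{\{t>v(0)-v(\xi)\}}-\chi_{\{t>0\}}\big)\,dt=v(\xi)-v(0).
$$
Dominated convergence gives the line integral in (3.1), and (3.11) follows.

*Conclusion.* The quotients in (3.11) lie in the precompact set $C\mathcal M$, and test functions are dense. Hence they converge to $\mathcal Kv$ in the norm of $Y$. Taking $v_n=v$ shows that $\mathcal K$ maps the unit ball of $C^\alpha$ into the compact set $C\overline{\mathcal M}$. By (3.1), $\mathcal Kv_n\to\mathcal Kv$ on test functions, and therefore also in $Y$.

If (3.3) failed along some sequence, the Arzelà–Ascoli theorem would give a subsequence of the form just considered. This is a contradiction. ∎

**Remark.** Many codes prescribe the total current $I_0>0$, replacing $\mathcal F_\sigma$ by $I_0\mathcal F_\sigma/\int\mathcal F_\sigma$. If $\int\mathcal F(u)>0$, the quotient rule preserves (3.2), (3.3) and compactness. Theorems 2, 3 and 5 then hold with the correspondingly modified $\mathcal K$.

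## 4 *A priori* error analysis

From now on we assume (A1)–(A3) and write $\mathcal E_h:=\mathcal E_h(u,f+\mathcal F(u))$.

**Theorem 3.** *For $h\le h_1$ and $0\le\sigma\le\sigma_1$, every solution of (2.3) with $\|\widetilde u_h-u\|_{C^\alpha}\le\delta_1$ satisfies*
$$
\|u-\widetilde u_h\|_{1,p}+\|\boldsymbol q-\boldsymbol q_h\|_p+|b(u)-b(\widetilde u_h)|+|\mathcal P\,\triangle\,\mathcal P(\widetilde u_h)|\lesssim\mathcal E_h+\sigma^{1/2}.
$$

*Proof.* By Lemma 1, the linear discrete solution with the exact current has error $\lesssim\mathcal E_h$. In particular $\Lambda\lesssim\mathcal E_h+\sigma^{1/2}$. The pair $(\boldsymbol q_h,\widetilde u_h)$ differs from that solution by the discrete response to the current $\mathcal F_\sigma(\widetilde u_h)-\mathcal F(u)$. This current lies in $C\Lambda\mathcal M$ by (3.2) and (3.4), so the response is $O(\Lambda)$ by Lemmas 1 and 3. The last two terms are $O(\Lambda)$ by (3.2) and (3.4) as well. ∎

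The resulting rate depends on how fast the current vanishes at the edge. In the next statement, $m=0$ corresponds to a jump.

**Corollary 1.** *Let $j$ and $f$ be smooth, with $j(x,s,d)=O(|s|^m)$ for an integer $m\ge0$. Let $u$ be smooth near $\Gamma$, as it is for the problem in free space. Let $\sigma^{1/2}\le h^{k+2}$ and $\epsilon>0$.*

*(i) Suppose that $h_T\simeq h\max\{\operatorname{dist}(T,\Sigma),h^{1/(1-\beta)}\}^\beta$ with $0\le\beta<1/2$. Then the mesh has $N\simeq h^{-2}$ elements, and the error in Theorem 3 is*
$$
\lesssim h^{k+1}+h^{(m+1+1/p)/(1-\beta)-\epsilon}.
$$
*In particular, the optimal rate $N^{-(k+1)/2}$ holds on quasi-uniform meshes if $k\le m$, and on suitably graded meshes if $k\le2m+1$.*

*(ii) For the Lagrange method on quasi-uniform meshes of a convex $\Omega$,*
$$
\|u-\widetilde u_h\|_{L^\infty(D)}+|b(u)-b(\widetilde u_h)|+|\mathcal P\,\triangle\,\mathcal P(\widetilde u_h)|\lesssim h^{\min\{k,m\}+2-\epsilon}.
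$$

*For $k=m=0$ it suffices that $j\in C^1$.*

*Proof.* (i) Suppose that $u\in W^{n+2,r}(\Omega)$ for all $r<\infty$, with $n<m$. The derivatives of $j(\cdot,u,d(u))$ up to order $n$ vanish on $\Sigma$, so $\mathcal F(u)\in W^{n+1,\infty}$. By induction, $u\in W^{m+2,r}(\Omega)$ for all $r<\infty$. This settles the case $k\le m$.

Let $k>m$ and $\varrho:=\operatorname{dist}(\cdot,\Sigma)$. Off $\Sigma$ the equation has smooth data, so scaled interior Schauder estimates give $|D^nu|\lesssim\varrho^{m+2-n-\epsilon}$ for $n\ge m+2$. Put $h_0:=h^{1/(1-\beta)}$. By Lemma 2, $\Sigma$ is a Lipschitz curve. The elements within distance $h_0$ of it have total area $O(h_0)$, and they contribute $O(h_0^{m+1+1/p-\epsilon})$ to $\mathcal E_h$. Up to a constant, the others contribute at most
$$
h^{k+1}\Big(\int_{h_0}^{R}\varrho^{(\beta(k+1)+m-k-\epsilon)p}\,d\varrho\Big)^{1/p}\lesssim h^{k+1}+h_0^{m+1+1/p-2\epsilon}.
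$$
Finally, $N\simeq\int_\Omega\mathsf h^{-2}\simeq h^{-2}$ because $2\beta<1$.

(ii) Take $D\Subset D'\Subset D''\Subset\Omega$. The interior estimate of [20] bounds $\|u-u^h\|_{L^\infty(D')}$ by a constant times
$$
|\log h|\min_{v\in W_h^c}\|u-v\|_{L^\infty(D'')}+\|u-u^h\|_2 .
$$
With the standard $L^2$ estimate, this is $O(h^{\min\{k,m\}+2-\epsilon})$. An inverse inequality gives the same bound in $C^\alpha(\overline D)$ with an extra factor $h^{-\alpha}$. We then apply (3.4) and (3.2).

It remains to see that $\alpha$ can be taken arbitrarily small. For $2<p_1<p$, the operator $I-\mathcal A$ is Fredholm of index zero on $W^{1,p_1}(\Omega)$. Its range is closed and contains the dense subspace $W^{1,p}(\Omega)$. So (A3) also holds for $p_1$. ∎

**A Newton-type iteration.** To make (3.1) computable, we spread its line integral over a layer of flux width $\lambda>0$. Let $x_w$ maximize $w$ over $\overline{\mathcal P(w)}$, and let $y$ be an approximate X-point. With the derivatives of $j$ evaluated at $(x,w-b(w),d(w))$, set
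$$
\mathcal K^\lambda_{w,y}v:=\chi_{\mathcal P(w)}\Big[\Big(\partial_sj+\frac{j(\cdot,0,d(w))}{\lambda}\chi_{\{w<b(w)+\lambda\}}\Big)\big(v-v(y)\big)+\partial_dj\,\big(v(x_w)-v(y)\big)\Big].
$$
If the profile vanishes at the edge, $\lambda$ disappears and this is the usual Jacobian. The iteration is
$$
w_{n+1}=\mathcal J_h(w_n)+\mathcal S_h\mathcal K^\lambda_{w_n,y_n}(w_{n+1}-w_n). \tag{4.1}
$$

**Theorem 4.** *Let $0<\gamma\le1/2$. For every sufficiently small $\lambda$ there are $\delta_2,h_2,\sigma_2>0$ with the following property. Suppose that $h\le h_2$, $0\le\sigma\le\sigma_2$, $\|w_0-u\|_{1,p}\le\delta_2$, and $|y_n-x_\times|\le\delta_2$ for all $n$. Then (4.1) is well defined, and*
$$
\|u-w_n\|_{1,p}\le\gamma^n\|u-w_0\|_{1,p}+C(\mathcal E_h+\sigma^{1/2}).
$$

The case $\sigma=0$ is included. So the iteration reaches the quasi-optimal accuracy without any tolerance, whether or not (2.3) has an exact solution.

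*Proof.* By Lemma 4(a) with $t=\lambda$, the operator $\mathcal K^\lambda_{u,0}$ maps the unit ball of $C^\alpha$ into $C\mathcal M$, with $C$ independent of $\lambda$. Let $\lambda_n\to0$, and let $v_n$ converge uniformly within that ball. In the coordinates $(\xi,u)$ one sees that $(\mathcal K^{\lambda_n}_{u,0}-\mathcal K)v_n\to0$ on test functions. As in Theorem 1, it follows that $\mathcal K^\lambda_{u,0}\to\mathcal K$ in the operator norm from $C^\alpha$ to $Y$.

Now fix a small $\lambda$. The set $\mathcal P\cap\{u=\lambda\}$ has measure zero. Hence, as $w\to u$ and $y\to0$, we have $\mathcal K^\lambda_{w,y}\to\mathcal K^\lambda_{u,0}$ as operators from $C^\alpha$ to $L^p$. These operators are also uniformly bounded into $L^\infty$, so Lemmas 1 and 3 apply to their ranges.

Thus $\mathcal A_n:=\mathcal S_h\mathcal K^\lambda_{w_n,y_n}$ is as close to $\mathcal A$ as we wish, provided that first $\lambda$, and then $\delta_2$ and $h_2$, are small, and $\|w_n-u\|_{1,p}\le\delta_2$. In particular, $I-\mathcal A_n$ has a uniformly bounded inverse. By (3.6), the error $e_n:=w_n-u$ satisfies
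$$
(I-\mathcal A_n)e_{n+1}=(\mathcal A-\mathcal A_n)e_n+(u^h-u)+r_h(w_n).
$$
By (3.7), $\|e_{n+1}\|_{1,p}\le\gamma\|e_n\|_{1,p}+C(\mathcal E_h+\sigma^{1/2})$. For small $h_2$ and $\sigma_2$ this is at most $\delta_2$, and the result follows by induction. ∎

## 5 *A posteriori* error analysis

**A residual-based error estimator.** We allow the nonlinear system to be solved inexactly. Given $w\in W^{1,p}(\Omega)$, let $(\boldsymbol q_h,\widetilde u_h)$ be the discrete solution of (2.1) with
$$
F:=f+\mathcal F_\sigma(w),\qquad\varphi:=g+\mathcal G\mathcal F_\sigma(w).
$$
A solution of (2.3) corresponds to $w=\widetilde u_h$. Define $\eta^p:=\sum_T\eta_T^p$, where
$$
\eta_T^p:=h_T^p\|P_kF-\nabla\cdot\boldsymbol q_h\|^p_{p,T}+\|\boldsymbol q_h+\kappa\nabla\widetilde u_h\|^p_{p,T}+\sum_{e\subset\partial T\setminus\Gamma}h_e\|[\![\boldsymbol q_h]\!]\|^p_{p,e}+\|w-\widetilde u_h\|^p_{1,p,T}.
$$
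This is an $L^p$ counterpart of the estimator in [19]. With $\partial_t$ the tangential derivative, the oscillation and the error are
$$
\mathrm{osc}^p:=\|\mathsf h(F-P_kF)\|_p^p+\sum_{e\subset\Gamma}h_e\|\partial_t(\varphi-\widetilde u_h)\|^p_{p,e},
$$
$$
\mathrm e_h:=\|u-w\|_{1,p}+\|u-\widetilde u_h\|_{1,p}+\|\boldsymbol q-\boldsymbol q_h\|_p .
$$
The oscillation is computable, but it need not be of higher order on elements cut by the plasma boundary.

**Theorem 5.** *There is $\delta_3>0$ such that, on every mesh of the family and whenever $\|w-u\|_{C^\alpha}+\sigma^{1/2}\le\delta_3$,*
$$
\mathrm e_h\lesssim\eta+\mathrm{osc}+\sigma^{1/2},\qquad\eta\lesssim\mathrm e_h+\mathrm{osc}+\sigma^{1/2}.
$$

*Proof.* Let $(\boldsymbol Q,U)$ be the exact solution of (2.1) with the data above. Put $\mathrm e^{\rm lin}:=\|U-\widetilde u_h\|_{1,p}+\|\boldsymbol Q-\boldsymbol q_h\|_p+\|w-\widetilde u_h\|_{1,p}$.

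*Reduction to the linear problem.* We have $U-u=\mathcal S(\mathcal F_\sigma(w)-\mathcal F(u))$. By (3.2),
$$
\|U-u\|_{1,p}\lesssim\|w-u\|_{1,p}+\sigma^{1/2}.
$$
By (3.3), $(I-\mathcal A)(w-u)=w-U+r$, where $\|r\|_{1,p}=o(\|w-u\|_{C^\alpha}+\sigma^{1/2})$. For small $\delta_3$ this gives
$$
\|w-u\|_{1,p}\lesssim\|w-U\|_{1,p}+\sigma^{1/2}.
$$
Together these bounds show that $\mathrm e_h+\sigma^{1/2}\simeq\mathrm e^{\rm lin}+\sigma^{1/2}$. The remaining steps are the standard residual arguments [22].

*Reliability.* Let $\phi\in W_0^{1,p'}(\Omega)$, and let $\phi_h$ be its piecewise linear Clément interpolant. Both methods satisfy $(F,\phi_h)+(\boldsymbol q_h,\nabla\phi_h)=0$. Hence
$$
(\kappa\nabla(U-\widetilde u_h),\nabla\phi)=(F-\nabla\cdot\boldsymbol q_h,\phi-\phi_h)_{\mathcal T_h}+\sum_{e\not\subset\Gamma}\langle[\![\boldsymbol q_h]\!],\phi-\phi_h\rangle_e-(\boldsymbol q_h+\kappa\nabla\widetilde u_h,\nabla\phi),
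$$
which is $\lesssim(\eta+\mathrm{osc})\|\nabla\phi\|_{p'}$.

On each boundary edge, $\varphi-\widetilde u_h$ vanishes at the endpoints. Extend it to the adjacent triangle homogeneously of degree one about the opposite vertex. This gives a lifting whose $W^{1,p}$ norm is $\lesssim\mathrm{osc}$. The first estimate of Lemma 1 now yields $\mathrm e^{\rm lin}\lesssim\eta+\mathrm{osc}$.

*Efficiency.* We have $\boldsymbol q_h+\kappa\nabla\widetilde u_h=(\boldsymbol q_h-\boldsymbol Q)+\kappa\nabla(\widetilde u_h-U)$. Testing $\nabla\cdot\boldsymbol Q=F$ with element and edge bubble functions gives
$$
h_T\|P_kF-\nabla\cdot\boldsymbol q_h\|_{p,T}+h_e^{1/p}\|[\![\boldsymbol q_h]\!]\|_{p,e}\lesssim\|\boldsymbol Q-\boldsymbol q_h\|_{p,\Delta_T}+\|\mathsf h(F-P_kF)\|_{p,\Delta_T},
$$
where $e\subset\partial T\setminus\Gamma$ and $\Delta_T$ is the patch around $T$. Summing, $\eta\lesssim\mathrm e^{\rm lin}+\mathrm{osc}$. ∎

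## Appendix A. Proof of Lemma 1

We use Šneĭberg's theorem in its quantitative form [3, Appendix]. The spaces $W_0^{1,r}(\Omega)$ and $W^{-1,r}(\Omega)$ form complex interpolation scales [13], so it gives the following statement.

*If a bilinear form is bounded on $W_0^{1,r}\times W_0^{1,r'}$ for $4/3\le r\le4$ and coercive for $r=2$, then it induces an isomorphism $W_0^{1,p}\to W^{-1,p}$ for $2\le p\le p_0$. The exponent $p_0>2$ and the norm of the inverse depend only on $\Omega$ and on the boundedness and coercivity constants.*

Applied to $(\kappa\nabla\cdot,\nabla\cdot)$, this is Meyers' estimate, the first assertion of the lemma. For the second assertion we treat HDG first.

**Reduction.** For $y=(w,\mu)\in W_h\times M_h$, define $\nabla_*y\in\boldsymbol V_h$ by
$$
(\nabla_*y,\boldsymbol v)_T=-(w,\nabla\cdot\boldsymbol v)_T+\langle\mu,\boldsymbol v\cdot\boldsymbol n\rangle_{\partial T}.
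$$
Let $\kappa_h$ be the inverse of $P_k\kappa^{-1}$ on $\boldsymbol V_h$, and put
$$
a_h(y,y'):=(\kappa_h\nabla_*y,\nabla_*y')+s_h(y,y'),\qquad s_h(y,y'):=\langle\tau(w-\mu),w'-\mu'\rangle_{\partial\mathcal T_h}.
$$
Then (2.2) says that $\boldsymbol q_h=-\kappa_h\nabla_*(u_h,\widehat u_h)$, and that $a_h((u_h,\widehat u_h),y)=(F,w)$ whenever $\mu|_\Gamma=0$.

Let $W_h^\perp:=\{w\in W_h:P_{k-1}w=0\}$, and define
$$
Z_h:=\{(w,\mu):\langle w-\mu,w^\perp\rangle_{\partial T}=0\ \ \forall w^\perp\in W_h^\perp,\ \forall T\},\qquad Z_h^0:=\{(w,\mu)\in Z_h:\mu|_\Gamma=0\}.
$$
If $w^\perp\in W_h^\perp$ vanishes on an edge of $T$, then on $T$ it is a barycentric coordinate times some $\psi\in\mathbb P_{k-1}$. Orthogonality to $\psi$ forces $\psi=0$. Hence the elements of $Z_h$ are parametrized by $(P_{k-1}w,\mu)$, and $(u_h,\widehat u_h)=z+(w^\perp,0)$ with $z\in Z_h$.

The term $(w^\perp,0)$ has zero weak gradient and zero element means, and it is $a_h$-orthogonal to $Z_h$. So $z$ determines $\boldsymbol q_h$ and $u_h^*$, and $a_h(z,y)=(F,w)$ for all $y\in Z_h^0$.

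For $y\in Z_h$ we have
$$
\|w-P_0w\|_{\infty,T}+\|\mu-P_0w\|_{\infty,\partial T}\lesssim h_T\|\nabla_*y\|_{\infty,T}. \tag{A.1}
$$
Indeed, with $w^-:=P_{k-1}w$,
$$
(\nabla_*y,\boldsymbol v)_T=(\nabla w^-,\boldsymbol v)_T+\langle\mu-w^-,\boldsymbol v\cdot\boldsymbol n\rangle_{\partial T}.
$$
The Brezzi–Douglas–Marini degrees of freedom let us prescribe $\boldsymbol v\cdot\boldsymbol n$ and the moments of $\boldsymbol v$ against $\nabla\mathbb P_{k-1}$ independently. By scaling, $\nabla_*y$ therefore controls $\nabla w^-$ and $(\mu-w^-)/h_T$. Finally, $w-w^-$ is the $L^2(\partial T)$ projection of $\mu-w^-$ onto $W_h^\perp|_T$.

**Stability.** Let $I_hv\in Z_h$ have the parameters $(P_{k-1}v,P_Mv)$. Then $\nabla_*I_hv=P_k\nabla v$.

We next construct a moment-preserving operator $E_h:Z_h^0\to W_0^{1,\infty}(\Omega)$, as in [11]. Start from the continuous piecewise linear function obtained by averaging $P_0w$ at the interior vertices. Add edge bubbles so that $P_ME_hy=\mu$, and then element bubbles so that $P_kE_hy=w$. Then $I_hE_hy=y$, and by (A.1),
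$$
\|w-E_hy\|_{\infty,T}+h_T\|\nabla E_hy\|_{\infty,T}\lesssim h_T\|\nabla_*y\|_{\infty,\Delta_T}. \tag{A.2}
$$
By (A.1) and (A.2), the form
$$
a_h(I_hv,I_h\phi)+\big(\nabla(v-E_hI_hv),\nabla(\phi-E_hI_h\phi)\big)
$$
satisfies the hypotheses of Šneĭberg's theorem, uniformly in the mesh. Taking $v=E_hy'$ gives
$$
\|\nabla_*y'\|_p\lesssim\sup_{y\in Z_h^0}\frac{a_h(y',y)}{\|\nabla_*y\|_{p'}}\qquad\forall y'\in Z_h^0. \tag{A.3}
$$

**Error in the flux.** Let $\Pi:=\kappa_hP_k\kappa^{-1}$, the weighted $L^2$ projection onto $\boldsymbol V_h$. For $y\in Z_h^0$ we have $(F,E_hy)=-(\boldsymbol Q,\nabla E_hy)$ and $\nabla_*y=P_k\nabla E_hy$. Therefore, for every $F_h\in W_h$,
$$
a_h(z-I_hU,y)=(\Pi\boldsymbol Q-\boldsymbol Q,\nabla E_hy)+(F-F_h,w-E_hy)-s_h(I_hU,y).
$$
On each element, the last term is unchanged if $P_kU$ is subtracted from $U$. So (A.1)–(A.3) give $\|\nabla_*(z-I_hU)\|_p\lesssim\mathcal E_h(U,F)$. The bound for the flux follows, since $\boldsymbol q_h-\Pi\boldsymbol Q=-\kappa_h\nabla_*(z-I_hU)$.

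**Error in $\widetilde u_h$.** Let $\mathcal IU\in W_h^c$ be the Lagrange interpolant. Since $p>2$, we have $\|U-\mathcal IU\|_{1,p}\lesssim\|\nabla_h(U-P_{k+1}U)\|_p$. Put $(w,\mu)=y:=z-I_h\mathcal IU$, so that $\|\nabla_*y\|_p\lesssim\mathcal E_h(U,F)$.

The function $\psi:=u_h^*-\mathcal IU$ has the element means of $w$, and $\nabla\psi$ is an $L^2(T)$ projection of $\nabla_*y$. By (A.1),
$$
\|\psi-\mu\|_{\infty,\partial T}+h_T\|\nabla\psi\|_{\infty,T}\lesssim h_T\|\nabla_*y\|_{\infty,T}.
$$
This controls the interior jumps of $\psi$. It also controls its boundary values, because $\mu=P_M(U-\mathcal IU)$ on $\Gamma$. Now $\widetilde u_h-\mathcal IU$ is the nodal average of $\psi$ with zero boundary values. Hence $\|\widetilde u_h-\mathcal IU\|_{1,p}\lesssim\mathcal E_h(U,F)$.

**The Lagrange method.** The proof of (A.3) applies with $Z_h^0=W_h^c\cap H_0^1$, $\nabla_*=\nabla$, $a_h=(\kappa\nabla\cdot,\nabla\cdot)$, $E_h$ the identity and $I_h$ the Scott–Zhang projection. Apply (A.3) to $\widetilde u_h-\mathcal IU$ and use Galerkin orthogonality. ∎

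## Appendix B. Proof of Lemma 2

Right angles and logarithmic growth are known for the unstable obstacle problem [1, 15], and right angles for rotating vortex patches [23]. The proof adapts ideas from those works, in particular Weiss's monotonicity formula and the tracking of the quadratic part of $u$ across scales.

**Step 1: a representation of the gradient.** Put $\theta:=\chi_{\mathcal P}$. In a small disc $B_{r_1}\subset D$ not containing $x_0$, we have $-\Delta u=j_0\theta+e$ with $|e(x)|\lesssim|x|^{1/2}$, because $u\in C^{1,1/2}$ and $\nabla u(0)=0$. Let $z=x_1+ix_2$ and $W:=\partial_1u-i\partial_2u$. The Cauchy–Pompeiu formula and $W(0)=0$ give
$$
\frac{W(z)}z=H(z)+\frac1{2\pi}\int_{B_{r_1}}\frac{j_0\theta(\zeta)+e(\zeta)}{\zeta(\zeta-z)},
$$
where $H$ is holomorphic and the integral is taken with respect to area.

The kernel has a bounded absolute integral over $|\zeta|<|z|$. So does its difference from $\zeta^{-2}$ over $|\zeta|>|z|$. With the extra weight $|\zeta|^{1/2}$, both integrals are $O(|z|^{1/2})$. Hence, for a constant $A_0$,
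$$
W(z)=z\big(A(|z|)+O(j_0+|z|^{1/2})\big),\qquad A(r):=A_0+\frac{j_0}{2\pi}\int_{r<|\zeta|<r_1}\frac{\theta(\zeta)}{\zeta^2}. \tag{B.1}
$$
Since $|rA'(r)|\le j_0$, integration along rays gives
$$
\frac{2u(re^{i\vartheta})}{r^2|A(r)|}=\cos\big(2\vartheta+\arg A(r)\big)+O(\varepsilon(r)),\qquad\varepsilon(r):=\frac{j_0+r^{1/2}}{|A(r)|}. \tag{B.2}
$$
By (B.1), this holds in $C^1$ with respect to $\vartheta$.

**Step 2: a strong saddle stays strong.** Suppose that $\varepsilon(r)<\varepsilon_0$ at some radius, where $\varepsilon_0$ is a small constant. By (B.2), $u$ has four simple zeros and two positive arcs on that circle. Since $\mathcal P$ is connected, it contains $n\ge1$ of these arcs. Therefore
$$
-r\,\frac{\overline A A'}{|A|}=\frac{j_0}{2\pi}\int_0^{2\pi}\theta\,e^{-i(2\vartheta+\arg A)}\,d\vartheta=\frac{j_0}{2\pi}\big(n+O(\varepsilon)\big). \tag{B.3}
$$
Taking real parts, $|A|$ does not decrease as $r$ decreases. So $\varepsilon<\varepsilon_0$ at all smaller radii, and the zero set consists of four arcs ending at the origin. As $\Sigma$ is a Jordan curve, $n=1$.

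If $j_0=0$, then $A=A_0\ne0$ by (A2), and the lemma follows.

If $j_0>0$, then (B.3) gives $|A|\gtrsim\log(1/r)$, and then $|A|\sim\frac{j_0}{2\pi}\log(1/r)$. Its imaginary part gives $|r(\arg A)'|\lesssim\log^{-2}(1/r)$, so $\arg A$ converges. This proves the lemma, provided that $A$ is unbounded, so that a starting radius exists.

**Step 3: $A$ is unbounded if $j_0>0$.** Suppose not. Then $|\nabla u|\lesssim|x|$. Write $u=r^2v(t,\vartheta)$ with $t=-\log r$, so that
$$
v_{tt}-4v_t+4v+v_{\vartheta\vartheta}=-j_0\theta+O(e^{-t/2}).
$$
The function $v$ is bounded, and hence bounded in $C^{1,1/2}$. Since $\partial_t(\theta v)=\theta v_t$,
$$
\frac d{dt}\int\Big(\tfrac12v_t^2+2v^2-\tfrac12v_\vartheta^2+j_0\theta v\Big)d\vartheta=4\int v_t^2\,d\vartheta+O(e^{-t/2}).
$$
Thus $v_t$ is square integrable, and so it tends to zero uniformly.

Every $C^1$ limit $\psi$ of $v(t,\cdot)$ as $t\to\infty$ therefore solves $\psi''+4\psi=-j_0\theta_\infty$. Here $0\le\theta_\infty\le1$ is a weak limit of $\theta$. It vanishes where $\psi<0$, and it equals either $0$ or $1$ on each arc where $\psi>0$.

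Let $\psi\not\equiv0$. Integrating the equation shows that $\psi$ is negative somewhere. A negative arc has length $\pi/2$ and end slopes $\pm a$ with $a>0$. The first integral of the equation propagates this slope to all zeros, which are therefore simple. Arcs with $\theta_\infty=0$ have length $\pi/2$, and arcs with $\theta_\infty=1$ have length $L=\arctan(2a/j_0)<\pi/2$.

Suppose there are $M$ positive arcs, $n$ of them with $\theta_\infty=1$. Then $n\ge1$, because $\mathcal P$ meets every small circle, and
$$
(2M-n)\frac\pi2+nL=2\pi .
$$
This forces $2M>4$ and $M\le2M-n\le3$. Hence $M=n=3$ and $L=\pi/6$.

So each limit is either zero or a rotation of one fixed profile. The set of limits is connected, and by (A2) it is not $\{0\}$. It therefore consists of rotations of that profile. But then six disjoint arcs of $\Sigma$ end at the origin, which contradicts (A1). ∎

## Appendix C. Equilibria with positive edge current

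We show that the assumptions can be met when the current jumps at the X-point.

**Lemma C1.** *Let $u$ satisfy (A1)–(A3) for a profile with $j(x,0,d)\equiv0$, and let $D^2u(x_a)$ be negative definite. For all small $\epsilon>0$, problem (1.1) with profile $j+\epsilon$ has a solution satisfying (A1)–(A3).*

*Proof.* **A limit of regularized solutions.** Repeat the fixed-point argument of Theorem 2 with $\mathcal S$ in place of $\mathcal S_h$ and with the additional term $\epsilon\,\mathcal S\theta_\sigma(w)$. Compactness now comes from Lemma 3. For $0<\sigma\le\epsilon^2$ we obtain solutions within $O(\epsilon)$ of $u$, bounded in $W^{2,r}_{\rm loc}$.

Let $\sigma\to0$ along a subsequence. The limit $u_\epsilon$ solves (1.1) with $\chi_{\mathcal P(u_\epsilon)}$ replaced by a weak limit $\theta\in[0,1]$. Moreover, $u_\epsilon\to u$ in $C^1(\overline D)$ as $\epsilon\to0$. Put $b_\epsilon:=b(u_\epsilon)$. By the continuity of $\mathcal R$ and $b$, we have $\theta=1$ on $\mathcal P(u_\epsilon)$. Likewise $\theta=0$ on $\{u_\epsilon<b_\epsilon\}$, and on the components of $\{u_\epsilon>b_\epsilon\}$ that meet $\partial D$.

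**Geometry.** Fix a small $r$. For small $\epsilon$, the function $u_\epsilon$ increases along the directions in (3.9) outside $B_{r/2}$. Combining these segments with the paths in Lemma 5, each point of $\{u_\epsilon>b_\epsilon\}\setminus B_{r/2}$ is joined within $\{u_\epsilon>b_\epsilon\}$ to $x_0$ if it lies in $\mathcal O$, and to $\partial D$ otherwise. Hence $\mathcal P(u_\epsilon)\Subset D$.

The boundary of $\mathcal P(u_\epsilon)$ contains a critical point $x_\epsilon$. If it did not, the construction in Lemma 4(c) would separate $x_0$ from $\partial D$ by a compact set on which $u_\epsilon<b_\epsilon$, contrary to the definition of $b_\epsilon$. By (A2), $x_\epsilon\to0$.

Step 1 of Appendix B applies at $x_\epsilon$, with $j_0\simeq\epsilon$ and uniform constants. The $C^1$ convergence gives $|A(r)|\ge c_\times/2$. The real part of the integral in (B.3) is still at least $1-O(\varepsilon_0)$, because $\theta=1$ on one positive arc and $\theta=0$ on the negative arcs. Therefore
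$$
|A(t)|\simeq\ell_\epsilon(t):=1+\epsilon\log(R/t)\qquad(t\le r),
$$
uniformly in $\epsilon$. So $x_\epsilon$ is the only critical point in $B_r(x_\epsilon)$, and there $\{u_\epsilon>b_\epsilon\}$ consists of two sectors. One is joined to $x_0$ and the other to $\partial D$. It follows that $\theta=\chi_{\mathcal P(u_\epsilon)}$ almost everywhere, and that (A2) holds.

Outside this disc, $\partial\mathcal P(u_\epsilon)$ is a small $C^1$ perturbation of an arc of $\Sigma$, so it is a Jordan curve. Schauder estimates give $C^2$ convergence near $x_a$, so the maximum is unique. This proves (A1).

**Nonsingularity.** The area term of (3.1) at $u_\epsilon$ converges in norm to $\mathcal K$. By (B.1), Lemma 4(a) holds for $u_\epsilon$ with $\ell_\epsilon$ and uniform constants. Divide it by $t$, let $t\to0$, and sum over dyadic annuli. This bounds the norm of the line term by
$$
C\epsilon\,\big\||x|^{\alpha-1}/\ell_\epsilon(|x|)\big\|_p\lesssim\epsilon^{1-1/p}.
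$$
Hence (A3) persists for small $\epsilon$. ∎

For a concrete starting point, take $\kappa=1$, $f=0$, $G=0$, $\Omega=(-3,3)^2$, $D=B_2$ and $x_0=0$. Let $\mu$ be a smooth, radially decreasing bump of mass $2\pi$, rescaled to have small support. Let $u=g$ be the sum of $x_1$ and the Newtonian potential of $\mu$, so that $u=x_1-\log|x|$ outside the support. Take $j=\mu(x)\zeta(s)$, with $\zeta$ smooth, $\zeta(0)=0$ and $\zeta=1$ on $[1,\infty)$. Then $u$ solves (1.1) with $b(u)=1$ and $x_\times=(1,0)$. Its maximum is nondegenerate and $\mathcal K=0$, so Lemma C1 applies.
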